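\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}

\title[Counting cusps with a complete intersection Galois cover]
{Counting the cusp singularities with a Galois cover by a complete
intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of cusps of trace at most $T$ having a Galois
cover by a complete intersection is asymptotic to $CT(\log T)^4$, with an
explicit constant $C$. In particular, almost all cusps have no such cover.
We also find the optimal exponent in the count for a single trace, and the
smallest cusps with no such cover.
\end{abstract}

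\maketitle

\section{Introduction}

Neumann and Wahl \cite[Proposition 4.1]{NW} showed that every cusp
singularity is covered by a complete intersection (a ``CI''), and that the
cover cannot always be chosen abelian. They suggested that it cannot always
be chosen Galois either. (Covers are finite and unramified away from the
singular point.) Anderson \cite{A} confirmed this by a computer-assisted
study of the cusp with cycle $(8,2,4,3,12)$, whose monodromy has trace
$1621$. CI covers of cusps have since appeared in work on equivariant
smoothings \cite{J}, but we know of no later result on how often a Galois
one exists.

Here we answer that question. By the prime geodesic theorem, the number of
all cusps of trace at most $T$ has order $T^2/\log T$ (see \cite{Sa}). Let
$N(T)$ be the number of them, up to isomorphism, that have a CI Galois
cover.

\begin{theorem}\label{thm:main}
As $T\to\infty$,
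\[
N(T)\sim\frac{\Sg}{48}\,T(\log T)^4,\qquad
\Sg=\prod_p\Bigl(1+\frac1{p^2}-\frac1{p^3}-\frac1{p^4}\Bigr).
\]
The same asymptotic formula holds for cusps with a cyclic CI cover.
\end{theorem}

\begin{theorem}\label{thm:trace}
Only $O_\eps(t^{1/2+\eps})$ cusps of trace $t$ have a CI Galois cover, and
the exponent $1/2$ cannot be lowered. They form a proportion
$O_\eps(t^{-1/2+\eps})$ of the cusps of trace $t$. In particular, every
sufficiently large integer is the trace of a cusp with no CI Galois cover.
\end{theorem}

\begin{theorem}\label{thm:small}
Every cusp of trace less than $63$ has a CI Galois cover. Exactly two cusps
of trace $63$ have none, namely $(4,2,5,2,2)$ and $(3,7,2,2,2,2)$. The first
has length $5$ and dual length $5$, and both values are the least possible.
\end{theorem}

The last two assertions of Theorem \ref{thm:trace} use Siegel's theorem and
are ineffective. None of the proofs uses a computer.

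We recall the background from \cite{Hi,N} and \cite[Section 2]{NW}. A cusp
is determined by its resolution \emph{cycle} $(b_0,\dots,b_{k-1})$, taken up
to rotation and reversal. Here all $b_i\ge2$, some $b_i\ge3$, and $k$ is the
\emph{length}. The link is a torus bundle over the circle, and the
\emph{trace} of the cusp is that of the monodromy. Reversing the orientation
of the link gives the \emph{dual} cusp, of length $\sum(b_i-2)$. By a
theorem of Karras (see \cite[Proposition 2.5]{NW}), a cusp is a CI if and
only if its dual has length at most $4$.

Section \ref{sec:alg} describes the cusps with a CI Galois cover by
sublattices of lattices with short cycles. Section \ref{sec:cycles} treats
the arithmetic of cycles $(a,b,c,d)$ of length four. In Section
\ref{sec:classify} we go through the covers by their degree over the base
circle and prove Theorems \ref{thm:trace} and \ref{thm:small}. Section
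\ref{sec:count} proves Theorem \ref{thm:main}. The two main steps there are
to show that different sublattices almost never give the same cusp, and to
evaluate a divisor sum over the values of $abcd-(a+c)(b+d)$.

Throughout, $p$ is a prime and $\tau,\sigma,\varphi,\mu$ are the usual
arithmetic functions. Implied constants may depend on an arbitrarily small
$\eps>0$.

\section{Algebraic Preliminaries}\label{sec:alg}

A \emph{pair} $(M,A)$ is an oriented lattice $M$ of rank two together with
$A\in SL(M)$ of trace $t\ge3$. Isomorphisms of pairs preserve orientation,
sublattices inherit it, and $\overline M$ is $M$ with the opposite
orientation. A \emph{chain} of period $k$ is a sequence $(e_i)_{i\in\Z}$ in
one open quadrant bounded by the eigenlines of $A$, such that each
$(e_i,e_{i+1})$ is a positive basis of $M$ and $Ae_i=e_{i+k}$. Its
\emph{weights} $b_i$ are defined by $e_{i-1}+e_{i+1}=b_ie_i$.

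We use the following classical facts \cite{Hi,N}. Up to sign and shift,
there is a unique \emph{minimal} chain, meaning one with all $b_i\ge2$. It
consists of the lattice points on the boundary of the convex hull of the
lattice points in its quadrant, and every chain in that quadrant contains
it. Its weights form the cycle of a cusp whose link has fundamental group
$M\rtimes_A\Z$. Isomorphism classes of pairs correspond in this way to
cycles up to rotation. The pair $(\overline M,A^{-1})$ has the reversed
cycle, and $(\overline M,A)$ gives the dual cusp.

A \emph{presentation} of a cusp, of \emph{type} $(k,n)$ and \emph{index}
$q$, consists of a pair $(M,A)$ of length $k$ and a lattice $L$ such that
\[
kn\le4,\qquad AL=L,\qquad (A^n-1)M\subset L\subset M,\qquad M/L\cong\Z/q,
\]
and such that $(L,A)$ gives the cusp. The next proposition restates, in the
form we need, the description of normal subgroups in \cite[Section 2]{A}
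and the duality of \cite[Section 4]{NW}.

\begin{proposition}\label{prop:crit}
A cusp has a CI Galois cover if and only if it has a presentation. If it has
a presentation with $n=1$, it has a cyclic CI cover. If a cusp has a
presentation, so does its dual.
\end{proposition}

\begin{proof}
A subgroup of finite index in $L\rtimes_A\Z$ meets $L$ in a lattice $L_1$
and projects onto some $n\Z$. The corresponding cover is the cusp
$(L_1,A^n)$. Put $w=A^n-1$. If the subgroup is normal, then $AL_1=L_1$, and
taking commutators with $L$ gives $wL\subset L_1$. Conversely, these
conditions make $L_1\rtimes n\Z$ normal.

Put $M=w^{-1}L_1$, oriented like $L$. The inclusions
$wL\subset L_1\subset L$ become $wM\subset L\subset M$. Since $\det w<0$,
the map $w$ identifies $(M,A)$ with $(\overline{L_1},A)$. So the dual of the
cover has length $kn$, and the cover is a CI exactly when $kn\le4$. Dividing
$L$ by the largest integer $m$ with $L\subset mM$ makes $M/L$ cyclic and
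preserves the other conditions. This proves the first assertion. If $n=1$,
we may likewise divide $L_1$ by an integer to make the covering group
$L/L_1$ cyclic.

Finally, given a presentation, put $L'=q^{-1}wL$ and $f=-\det w$, so that
$w^2=fA^n$. From $qM\subset L$ and $(f/q)L\subset wM$ we get
$wM\subset L'\subset M$. Also $(L',A)\cong(\overline L,A)$.
\end{proof}

Given a presentation, choose a surjection $y:M\to\Z/q$ with kernel $L$. It
is unique up to a unit. Its values $y_i=y(e_i)$ on the minimal chain of $M$
satisfy
\begin{equation}\label{eq:rec}
y_{i-1}+y_{i+1}=b_iy_i,\qquad y_{i+kn}=y_i,
\end{equation}
and any two consecutive values generate $\Z/q$. When $kn=4$, call $y$ and
the presentation \emph{reduced} if each prime $p\mid q$ divides at most one
of $y_0,y_1,y_2,y_3$.

\begin{proposition}\label{prop:types}
A cusp with a CI Galois cover has a reduced presentation of type $(4,1)$ or
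$(2,2)$, or a presentation of type $(3,1)$, $(1,3)$ or $(1,4)$.
\end{proposition}

\begin{proof}
Take a presentation of least index. Replacing $n$ by a multiple, we may
assume that it has one of the five types. Suppose that $k$ is even and $y$
is not reduced. After a shift, some $p\mid q$ divides all $y_{2i}$. The
kernel $M^*$ of $y$ modulo $p$ has the chain $\dots,e_0,pe_1,e_2,pe_3,\dots$
of period $k$. So it is $A$-invariant and has length at most $k$. Then
$L\subset M^*$ is a presentation of index $q/p$, a contradiction.
\end{proof}

\section{Cycles}\label{sec:cycles}

For $\bb=(b_0,b_1,b_2,b_3)=(a,b,c,d)$ put
\[
f=abcd-(a+c)(b+d),\qquad \kappa=\gcd(a+c,\,b+d,\,cd),\qquad K=bcd-b-d.
\]
Thus $f=aK-c(b+d)$. Both $f$ and $\kappa$ are invariant under the dihedral
group of order $8$, since $ab,bc,cd,da$ agree up to sign modulo
$\gcd(a+c,b+d)$.

Call a quadruple of positive integers \emph{admissible} if $f\ge abcd/9$,
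that is, if $(\frac1a+\frac1c)(\frac1b+\frac1d)\le\frac89$. Cycles of length
four are admissible. For a cycle of length three, inserting $e_i+e_{i+1}$
once in each period gives a chain of period four. Its weights are
$(a,b,c,1)\ne(3,2,3,1)$ with $a,c\ge3$ and $b\ge2$, and these are admissible
too.

For $\bb\in\Z^4$, let $\rho_q(\bb)$ be the number of reduced solutions of
\eqref{eq:rec} modulo $q$ with period $4$, up to units. It is multiplicative
in $q$ and depends only on $\bb$ modulo $q$. Put
$R(\bb)=\sum_q\rho_q(\bb)$. If $M$ has cycle $\bb$, then $R(\bb)$ counts the
reduced presentations $L\subset M$.

\begin{proposition}\label{prop:local}
(a) If $(M,A)$ has a chain of period four with weights $\bb$, then $t=f+2$.
For each $q\mid f$, at most $\sigma(\kappa)$ lattices $L\supset(A-1)M$ have
$M/L\cong\Z/q$.

(b) We have $\rho_q(\bb)=0$ unless $q\mid f$. If $q\mid f$ and
$\gcd(q,abcd)=1$, then the surjection $M/(A-1)M\to\Z/q$ is unique up to a
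unit, all $y_i$ are units, and $\rho_q(\bb)=1$.

(c) For $j\ge1$, the mean of $\rho_{p^j}$ over $(\Z/p^j)^4$ is
$p^{-j}(1-1/p)(1+1/p)^2$.
\end{proposition}

\begin{proof}
The lattice $(A-1)M$ is spanned by
\[
e_2-e_{-2}=-ad\,e_0+(b+d)e_1,\qquad e_3-e_{-1}=-(a+c)e_0+bc\,e_1 .
\]
Hence $2-t=\det(A-1)=-f$ and $M/(A-1)M\cong\Z/\kappa\times\Z/(f/\kappa)$. For
$\gamma\le\delta$, the group $\Z/p^\gamma\times\Z/p^\delta$ has at most
$\sigma(p^\gamma)$ cyclic subgroups of any given order. By duality this
proves (a). It also proves (b), except for the claim about units. If
$p\nmid abcd$ divides $q$ and $y_0$, then it divides $y_2$ because
$cy_2=ay_0$. It then divides $y_1$ because $by_1=y_0+y_2$, which is
impossible.

For (c), count pairs $(\bb,y)$ modulo $q=p^j$. If all $y_i$ are units, then
$y$ determines $\bb$, which gives $\varphi(q)^3$ pairs. If $p\mid y_0$,
scale $y_1$ to $1$ and choose $y_0$, the unit $y_2$, and $a$. Then
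$y_3=ay_0-1$ is a unit and $b,c,d$ are determined. The total is
$\varphi(q)^3+4\varphi(q)q^2/p=q^3(1-1/p)(1+1/p)^2$.
\end{proof}

By the \emph{six gcds} of $\bb$ we mean
\[
\gcd(a,c),\ \gcd(b,d),\ \gcd(a,b+d),\ \gcd(c,b+d),\ \gcd(b,a+c),\
\gcd(d,a+c).
\]
A prime dividing both $f$ and $abcd$ divides one of them. Put
$u_1=\gcd(c,b+d)$ and $u_2=\gcd(b,d)$. Since $\gcd(K,c)=u_1$ and
$\gcd(K,b+d)\mid u_1u_2^2$,
\begin{equation}\label{eq:G}
G:=\gcd(f,K)=\gcd(c(b+d),K)\quad\text{divides}\quad(u_1u_2)^2 .
\end{equation}

For $H\ge1$, let $\Delta_H(m)$ be the largest number of divisors of $m$
whose logarithms lie in an interval of length $H$. Note that
$\Delta_H(mm')\le\tau(m)\Delta_H(m')$, and that $\Delta_H(m)=\tau(m)$ if
$H\ge\log m$. If $\gcd(r,k)=1$ and $k\le x^{1-\alpha}$ with $\alpha>0$, then
\begin{equation}\label{eq:shiu}
\sum_{m\le x,\ m\equiv r\ (k)}\Delta_H(m)\ll_\alpha\frac xk(H\log x)^{1/2}.
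\end{equation}
This follows by Hooley's method \cite{Ho2}. Majorizing an interval by a
Fej\'er kernel gives $\Delta_H(m)\ll H\int_0^{1/H}h_\theta(m)\,d\theta$,
where $h_\theta(m)=|\sum_{q\mid m}q^{i\theta}|$. Shiu's theorem \cite{Sh}
bounds the sum of any multiplicative $0\le h\le\tau$ over the progression by
\[
O_\alpha\Bigl(\frac{x}{\varphi(k)\log x}
\exp\sum_{p\le x,\ p\nmid k}\frac{h(p)}p\Bigr).
\]
We have $h_\theta(p)\le\frac32+\frac12\cos(\theta\log p)$, and this majorant
is at least $1$. Also
$\sum_{p\le x}\cos(\theta\log p)/p\le\log(1/\theta)+O(1)$ for
$0<\theta\le1$. So the sum of $h_\theta$ is
$O_\alpha(\frac xk(\theta^{-1}\log x)^{1/2})$, and integration gives
\eqref{eq:shiu}.

A \emph{box} is the set of integer points of
$[X_a,2X_a)\times\dots\times[X_d,2X_d)$, where all $X_i\ge1$. Its volume is
$V=X_aX_bX_cX_d$. It is \emph{dyadic} if the $X_i$ are powers of $2$.

\begin{proposition}\label{prop:box}
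The following hold in any box.

(a) A given integer $\ell$ divides one of the six gcds for $O(V/\ell^2)$
points.

(b) $\sum\kappa^2\ll V^{1+\eps}$.

(c) $\sum\sigma(\kappa)\Delta_H(f)\ll V(H\log 2V)^{1/2}$, summed over
admissible $\bb$. In particular $\sum\sigma(\kappa)\tau(f)\ll V\log2V$.
\end{proposition}

\begin{proof}
By symmetry, let $X_a$ be the largest side and let $X_b\ge X_d$. For fixed
$d$, only $O(X_b/\ell)$ values of $b$ have $\ell\mid b+d$, since
$0<b+d<4X_b$. The same holds for $a+c$. This gives (a). It also gives (b),
on choosing $c$ and $d$, then $\kappa\mid cd$, and then $a$ and $b$.

For (c), write $\sigma(\kappa)=\sum_{\ell\mid\kappa}\ell$. By (b), the terms
with $\ell>V^{1/8}$ contribute $O(V)$. Fix $b,c,d$ and a divisor
$\ell\le V^{1/8}$ of $\gcd(b+d,cd)$. Then $\ell\mid G$. As $a$ runs through
the class $-c$ modulo $\ell$, the number $f<2X_aK$ runs through a class
modulo $\ell K$, and $\gcd(f,\ell K)$ is a fixed divisor of $\ell G$. Remove
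this divisor and apply \eqref{eq:shiu}. This is allowed with an absolute
$\alpha$ because $X_a/\ell\ge V^{1/8}$. We get
\[
\ell\sum_a\Delta_H(f)\ll\tau(G)^2X_a(H\log2V)^{1/2}.
\]
Summing over $\ell$ costs another factor $\tau(G)$. By \eqref{eq:G},
$\tau(G)^3\ll u_1^{1/2}+u_2^{1/2}$, which has bounded mean by (a).
\end{proof}

\section{Classifying Galois covers}\label{sec:classify}

We examine the five kinds of presentation in Proposition \ref{prop:types},
in order of the degree $n$ over the base circle. The first three subsections
prove the following.

\begin{proposition}\label{prop:minor}
Each kind gives $O(t^{1/2+\eps})$ cusps of trace $t$. Each kind other than
type $(4,1)$ gives $o(T\log^4T)$ cusps of trace at most $T$.
\end{proposition}

We need a special case of Henriot's uniform version of the Nair--Tenenbaum
theorem \cite[Corollary 2]{He}. Suppose that $P_1,\dots,P_s\in\Z[X]$ have a
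primitive product $P$ of degree at most $3$ without repeated roots. Let $D$
be the absolute value of its discriminant times its leading coefficient, and
let $\varrho_i(p)$ count the roots of $P_i$ modulo $p$. Let
$1\le h_i\le\tau^2$ be multiplicative. There is an absolute $C$ such that,
when $x$ exceeds $C$ times the absolute value of every coefficient of $P$,
\begin{equation}\label{eq:NT}
\sum_{x<m\le2x}\prod_ih_i(|P_i(m)|)\ll\Bigl(\frac D{\varphi(D)}\Bigr)^{C}x
\exp\sum_{p\le x}\sum_i\frac{\varrho_i(p)(h_i(p)-1)}p .
\end{equation}

\subsection{One-fold covers}
In types $(4,1)$ and $(3,1)$, the lattice $M$ is described by an admissible
$\bb$, and there are at most $\sigma(\kappa)\tau(f)$ choices of $L$. In type
$(3,1)$ we have $d=1$. There are then $O(\log^2T)$ dyadic boxes of each
volume, so Proposition \ref{prop:box}(c) gives $O(T\log^3T)$ cusps.

Now fix $f=t-2$ and $\kappa\mid f$. By symmetry assume $bd\le ac$, so that
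$bd\le3\sqrt t$. There are $O(\kappa^{-1}\sqrt t\log t)$ such pairs $(b,d)$
with $\kappa\mid b+d$. Each extends to $O(t^\eps)$ quadruples, because
\[
(abd-b-d)(cbd-b-d)=bdf+(b+d)^2 .
\]
Multiplying by $\sigma(\kappa)\tau(f)$ and summing over $\kappa$ gives
$O(t^{1/2+\eps})$.

\subsection{Two-fold covers}\label{sec:two}
Let $M$ have cycle $(a,b)$, so that $t=ab-2$, and put $g=\gcd(a,b)$. Then
$A$ acts on $M/L$ by a unit $x$ with $x^2=1$, and $y_{i+2}=xy_i$. In a
reduced presentation all $y_i$ are therefore units. Scaling $y_0$ to $1$, we
have
\[
a\equiv(1+x)y_1,\qquad by_1\equiv1+x,\qquad ab\equiv2+2x\pmod q .
\]
We count solutions when $q$ is a prime power. If $q$ is odd, then either
$x=1$, $q\mid ab-4$ and $y_1$ is determined, or $x=-1$ and $q\mid g$. If
$q=2^j\ge8$, there are four values of $x$. For $x\equiv1\pmod{q/2}$ we have
$q\mid ab-4$ and at most two choices of $y_1$. For $x\equiv-1\pmod{q/2}$ we
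have $q\mid2g$. Multiplying the local counts gives $O(g\,\tau(ab-4))$
lattices $L$ in all. As $g\le\sqrt{t+2}$, the bound for a fixed trace
follows.

To sum over $t\le T$, write $a=g\alpha$ and $b=g\beta$ with
$\alpha\ge\beta$, and fix a small $\eta>0$. When $g^2\beta\le T^{1-\eta}$,
apply \eqref{eq:shiu} to the sum over $\alpha$, after removing a common
factor dividing $4$. These terms contribute
\[
\ll_\eta\sum_{g,\beta\le T}g\cdot\frac{T\log T}{g^2\beta}\ll T\log^3T .
\]
In the other terms $\beta\le\alpha\le2T^\eta$. Apply \eqref{eq:NT} to dyadic
ranges of $g$, using the primitive part of $\alpha\beta X^2-4$ and
$\varrho(p)\le2$. The range $g\ll\alpha\beta$, where this is not allowed,
contributes $O(T^{7\eta})$. The rest is
\[
\ll T\log^2T\Bigl(\sum_{\alpha\le2T^\eta}
\frac{(\alpha/\varphi(\alpha))^C}{\alpha}\Bigr)^2\ll\eta^2T\log^4T
\]
for large $T$. Since $\eta$ is arbitrary, the total is $o(T\log^4T)$.

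\subsection{Three-fold and four-fold covers}\label{sec:three}
Here $M$ has cycle $(t)$, and we can take $y_i=x^i$, where
\[
x^n\equiv1,\qquad x+x^{-1}\equiv t\pmod q .
\]
The index $q$ divides $|\det(A^n-1)|$. This equals $(t-2)(t+1)^2$ for $n=3$
and $t^2(t^2-4)$ for $n=4$. Let $q=p^j$. If $p\mid n$, there are at most
eight values of $x$. Otherwise $x$ has order $1$, $2$, $3$ or $4$, and $q$
divides $t-2$, $t+2$, $t+1$ or $t$, respectively. There is one value of $x$
in each of the first two cases and at most two in each of the others. Order
$4$ requires $p\equiv1\pmod4$.

The number of lattices is thus $O(\tau(t-2)\tau((t+1)^2))$ for $n=3$ and
$O(\tau(t-2)\tau(t+2)h(t))$ for $n=4$. Here $h$ is multiplicative, with
$h(p^j)=1$ for $p\equiv3\pmod4$ and $h(p^j)=2j+1$ otherwise. Both bounds are
$O(t^\eps)$, and by \eqref{eq:NT} both sum to $O(T\log^3T)$. This proves
Proposition \ref{prop:minor}.

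\subsection{Cusps of a given trace}
\begin{proof}[Proof of Theorem \ref{thm:trace}]
The upper bound is in Proposition \ref{prop:minor}. Pairs of trace $t$
correspond to proper classes of binary quadratic forms of discriminant
$t^2-4$. The fundamental unit of this discriminant is less than $t$. So the
class number formula and Siegel's bound $L(1,\chi_D)\gg D^{-\eps}$ \cite{Si}
give $\gg t^{1-\eps}$ cusps of trace $t$.

For sharpness, let $g$ be an odd prime and let $M$ have cycle $(g,g)$, so
that $t=g^2-2$. The shift $B:e_i\mapsto e_{i+1}$ satisfies $A=B^2=gB-1$.
Hence each of the $g+1$ sublattices $L$ of index $g$ gives a presentation of
type $(2,2)$. At least $g-1$ of them are not $B$-invariant, and for these
$M=L+BL$. An isomorphism between two of them commutes with $B=(A+1)/g$, so
it is an automorphism of $(M,A)$. By uniqueness of the minimal chain it is
$\pm B^j$. Since $B^2L=L$, we obtain at least $(g-1)/2$ pairs, and so at
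least $(g-1)/4$ cusps.
\end{proof}

\subsection{The smallest examples}
\begin{proof}[Proof of Theorem \ref{thm:small}]
By Proposition \ref{prop:crit}, a cusp of length or dual length at most $4$
has a CI Galois cover. Consider any other cusp. Write its cycle as
\[
(\alpha_1+2,2^{\beta_1-1},\dots,\alpha_s+2,2^{\beta_s-1}),\qquad
\alpha_i,\beta_i\ge1,
\]
where exponents denote repetition. Then $\alpha=\sum\alpha_i$ and
$\beta=\sum\beta_i$ are at least $5$, and duality exchanges the $\alpha_i$
with the $\beta_i$. The trace is that of $\prod U^{\alpha_i}W^{\beta_i}$,
where $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $W$
is its transpose, because
$U(U^{b-2}W)U^{-1}=\left(\begin{smallmatrix}b&-1\\1&0\end{smallmatrix}\right)$.

Deleting letters does not increase the trace. So $s\ge4$ gives
$t\ge\operatorname{tr}U(UW)^4=68$. For $s=3$, expanding the product gives
\[
t=2+\alpha\beta+\sum_{i\bmod3}\alpha_i\alpha_{i+1}\beta_i(\beta-\beta_i)
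+\prod_i\alpha_i\beta_i\ge2+25+28+9=64 .
\]
For $s=1$ there is always a presentation. Take $M$ with cycle
$(\alpha\beta+2)$, $q=\beta$ and $y_i=1$. The vectors $(q-j)e_i+je_{i+1}$,
$0\le j<q$, form a chain of $L$ with weights $(\alpha+2,2^{\beta-1})$.

For $s=2$ we have $t=2+\alpha\beta+\alpha_1\alpha_2\beta_1\beta_2$, and the
cusp depends only on the two unordered pairs of exponents. Up to duality,
the cases with $t\le63$ are
\[
\begin{array}{c|ccccccc}
\alpha_1,\alpha_2&1,4&2,3&1,5&1,6&2,3&2,3&1,5\\
\beta_1,\beta_2&1,4&1,4&1,4&1,4&1,5&2,3&1,5\\ \hline
t&43&51&52&61&62&63&63
\end{array}
\]
Take $M$ with cycle $(g,gr)$, $q=g$ and $y=(1,1,-1,-1)$. The vectors
$(g-j)e_0+je_1$, $0\le j\le g$, followed by $e_1+e_2$, form one period of a
chain of $L$ with weights $(2^g,r+1,g)$. The choices
$(g,r)=(3,5),(3,6),(3,7),(4,4)$ present the cases $t=43,52,61,62$. For
$t=51$, take $M$ with cycle $(51)$, $n=3$, $q=13$ and $y_i=3^i$. In the
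basis $e_0,e_1$, the vectors $(13,0),(10,1),(7,2),(4,3),(1,4)$ form one
period of a chain of $L$ with weights $(5,2,2,2,4)$, as required.

The last two columns are the cusps in the theorem. It remains to show that
for $t=63$, every presentation in Proposition \ref{prop:types} gives a cusp
of length or dual length at most $4$. If $n=1$, then $L$ is $M$ or $(A-1)M$,
because $t-2=61$ is prime. In type $(2,2)$ the cycle is $(5,13)$, and $q$
divides the odd number $61\cdot65$. As $g=1$, Section \ref{sec:two} gives the
same two lattices. If $k=1$, note that $x^2-63x+1$ has no root modulo $2$,
$3$ or $7$. By Section \ref{sec:three}, $q$ divides $61\cdot65$, with
$x\equiv1$ at $61$ and $x\equiv-1$ at $5$ and $13$. So $L$ is $L_0$ or
$(A-1)L_0$, where $L_0$ has index $q_0\mid65$ and $y_i=(-1)^i$. This $L_0$
has the chain $\dots,q_0e_0,\ e_0+e_1,\ q_0e_1,\dots$ of period $2$. In each
case, applying $A-1$ passes to the dual, so the claim follows.
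\end{proof}

\section{Counting Galois covers}\label{sec:count}

It remains to count the cusps with a reduced presentation of type $(4,1)$.
Fix a sufficiently small $\eta>0$, let $T$ be large in terms of $\eta$, and
put
\[
Z=T^{\eta^2},\qquad Q=T^{1/2-\eta}.
\]
We write $x\lesssim y$ for $|x|\ll_\eta Z^Cy$ with $C$ absolute. This
absorbs logarithms and divisor functions. A quantity is \emph{negligible} if
it is $O_\eta(T^{1-\delta})$ for some $\delta=\delta(\eta)>0$.

\subsection{Generic cycles}
A \emph{cell} is the set of integer points of $\prod[X_i,(1+\eta)X_i)$,
where the $X_i\ge1$ are powers of $1+\eta$. Call it \emph{generic} if
$V=\prod X_i$ lies in $[\eta T,T]$ and none of the numbers
\[
X_i,\qquad X_i/X_j\ (i\ne j),\qquad X_i/T^{1/3},\qquad X_aX_c/(X_bX_d)
\]
lies in $[T^{-\eta},T^\eta]$. Let $\Omega$ be the union of the generic
cells. The dihedral group acts freely on $\Omega$, and its points are cycles
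with $T\ll_\eta t\le(1+\eta)^4T$.

The cells that violate the last condition meet $O(\eta\log^3T)$ dyadic boxes
of each volume $O(T)$. The number of quadruples with $abcd\le x$ is
asymptotic to $\frac16x\log^3x$. Also $f\sim abcd$ when all entries exceed
$T^\eta$. With Proposition \ref{prop:box}(c), these facts give
\begin{equation}\label{eq:Omega}
|\Omega|=\bigl(\tfrac16+O(\eta)\bigr)T\log^3T,\qquad
\sum_{\substack{\text{cycles }\bb\notin\Omega\\ t\le T/(1+\eta)}}R(\bb)
\ll\eta T\log^4T .
\end{equation}
By Proposition \ref{prop:box}(b) and Cauchy's inequality, the sum of
$R\le\sigma(\kappa)\tau(f)$ over a negligible subset of $\Omega$ is
negligible.

Call $\bb\in\Omega$ \emph{good} if its six gcds are at most $Z$ and
$s^2\mid f$ implies $s\le Z^5$. For good $\bb$, the part of $f$ supported on
primes with $p^2\mid f$ or $p\mid abcd$ is at most $Z^{15}Z^6=Z^{21}$.

\begin{proposition}\label{prop:good}
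The number of $\bb\in\Omega$ that are not good is negligible.
\end{proposition}

\begin{proof}
Work in one cell. By symmetry, let $X_aX_c\ge T^\eta X_bX_d$ and
$X_a\ge X_c$. By Proposition \ref{prop:box}(a), we need only count the $\bb$
whose six gcds are at most $Z$ and for which $s^2\mid f$ with
$Z^5<s\le2\sqrt T$. By \eqref{eq:G}, $s$ and any three entries confine the
fourth to one class to a modulus at least $s^2/Z^4$. So the range
$s\le X_a^{2/3}$ contributes $O(V/Z+VX_a^{-1/3})$.

For larger $s$ we use a familiar device for modular hyperbolas (compare
\cite{CG}). Fix $s,b,d$ and put $g=\gcd(s^2,bd)\le\gcd(f,bd)\le Z^4$. The
condition $s^2\mid f$ implies $gac\equiv\lambda(a+c)\pmod{s^2}$ for a fixed
$\lambda$. By Dirichlet's approximation theorem there are integers
$1\le u_0\le s/\sqrt{X_c}$ and $|v|\le s\sqrt{X_c}$ with
$u_0\lambda\equiv v\pmod{s^2}$. With $u=gu_0$ we get $uac-v(a+c)=s^2j$,
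where $j\lesssim X_a\sqrt{X_c}/s$. Thus
\[
(ua-v)(uc-v)=us^2j+v^2 .
\]
For each $j$ there are $\lesssim1$ solutions. This is the divisor bound if
the right side is nonzero. Otherwise one of $a,c$ equals $v/u$, and the
other is fixed to a modulus at least $s^2/Z^4>X_a$. The total is
$\lesssim X_bX_d(\sqrt T+X_a\sqrt{X_c})\ll T^{1-\eta/2}$.
\end{proof}

\subsection{Uniqueness of the presentation}

\begin{proposition}\label{prop:unique}
All but $\lesssim T^{11/12}$ good $\bb$ have the following property. If
reduced presentations $(\bb,y)$ and $(\bb',y')$, with $\bb'$ good, give the
same cusp, then they lie in the same dihedral orbit.
\end{proposition}

\begin{proof}
After reversing $(\bb',y')$ if necessary, we may identify the two pairs
$(L,A)$. Then $M$ and $M'$ lie in $L\otimes\Q$, and
$wM+wM'\subset L\subset M\cap M'$, where $w=A-1$ and $w^2=fA$.

\emph{Step 1: a map of small degree.}
The maps $q\cdot\mathrm{id}$ and $w$ send $M$ into $M'$ with indices $qq'$
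and $fq'/q$, both dividing $f^2$. Divide each by the largest integer for
which it still maps $M$ into $M'$, and call the results $\psi_1,\psi_2$.

Let $f_1$ be the product of the primes that divide $f$ exactly once and
divide no entry of $\bb$ or $\bb'$. Then $f/f_1\lesssim1$. For $p\mid f_1$,
the localization $L_p$ is $M_p$ or $wM_p$, and it is also $M'_p$ or $wM'_p$.
Since $w^2M'_p=pM'_p$, it follows that
$\{\psi_1M_p,\psi_2M_p\}=\{M'_p,wM'_p\}$. Hence one of the two maps, say
$\psi$, has index
\[
[M':\psi M]=\nu=\nu_1\nu_2,\qquad \nu_1\mid f_1,\quad\nu_1\le\sqrt f,\quad
\nu_2\mid(f/f_1)^2,
\]
and satisfies $\psi M_p=wM'_p$ for $p\mid\nu_1$.

\emph{Step 2: an array of integers.}
Let $\lambda>1$ be the larger eigenvalue of $A$. Write $e_i=(\xi_i,\zeta_i)$
in positive coordinates in which $A=\operatorname{diag}(\lambda,\lambda^{-1})$
and $\xi_{i+1}\zeta_i-\xi_i\zeta_{i+1}=1$. Both coordinate sequences are
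convex and tend to $0$ at one end. So $\xi_i$ increases and $\zeta_i$
decreases. The recurrence then gives $\xi_{i+1}/\xi_i>b_i-1>2$, and
therefore $\zeta_i\le2/\xi_{i+1}$. Do the same for $M'$. In these coordinates
$\psi=\operatorname{diag}(\alpha,\beta)$ with $|\alpha\beta|=\nu$. Rescaling
$\xi$ and $\zeta$ by reciprocal factors, we arrange
$|\alpha|=|\beta|=\sqrt\nu$.

Put $h_{ij}=\alpha\xi_i\zeta'_j-\beta\zeta_i\xi'_j$. Up to a fixed sign this
is the determinant of $(\psi e_i,e'_j)$ in $M'$, so it is an integer. The
array satisfies the recurrence of $\bb$ in $i$ and that of $\bb'$ in $j$.
Its adjacent $2\times2$ minors are $\pm\nu$, and $h_{i+4,j+4}=h_{ij}$.
Moreover
\begin{equation}\label{eq:h}
|h_{ij}|\le2\sqrt\nu\,\bigl(\xi_i/\xi'_{j+1}+\xi'_j/\xi_{i+1}\bigr).
\end{equation}
If $j=j(i)$ is defined by $\xi'_j\le\sqrt{\xi_i\xi_{i+1}}<\xi'_{j+1}$, this
gives
\begin{equation}\label{eq:mid}
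|h_{i,j(i)}|\le4\sqrt{\nu/(b_i-1)} .
\end{equation}

\emph{Step 3: the case $\nu_1=1$.}
Now $\nu\lesssim1$ and $b_i>T^\eta$, so $h_{i,j(i)}=0$ for all $i$. This
forces $\alpha\beta>0$. As $\det w<0$, the map $\psi$ is a multiple of the
identity, and $e_i$ is parallel to $e'_{j(i)}$. Thus $j(i)$ is strictly
increasing, and $j(i+4)=j(i)+4$. After a shift and a change of sign we have
$e'_i=c_ie_i$ with $c_i>0$. Comparing covolumes gives $c_ic_{i+1}=q/q'$, so
$c_{i+2}=c_i$.

Let $o_i$ be the order of $y_i$ in $\Z/q$. Then $L\cap\Q e_i=\Z o_ie_i$, so
$o_i=c_io'_i$. Since $y$ is reduced, $\operatorname{lcm}(o_i,o_{i+2})=q$, and
likewise for $y'$. Hence $c_i=q/q'$ for all $i$. Together with
$c_ic_{i+1}=q/q'$ this gives $c_i=1$. So the two presentations coincide.

\emph{Step 4: six entries nearly determine $\bb$.}
It remains to show that $\nu_1>1$ is possible for only $\lesssim T^{11/12}$
cycles $\bb$. For $p\mid\nu_1$, the form $\det(\psi v,v')$ is nonzero modulo
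$p$, but vanishes modulo $p$ if $v\in wM$ or $v'\in wM'$. Therefore
\[
h_{ij}\equiv x_ix'_j\pmod{\nu_1},
\]
where $x,x'$ are solutions of \eqref{eq:rec} of period four for $\bb,\bb'$.
Their terms are units by Proposition \ref{prop:local}(b). So every $h_{ij}$
is prime to $\nu_1$, and in particular nonzero. By \eqref{eq:mid} and its
analogue for $M'$, all $b_i$ and $b'_j$ are $O(\nu)$.

Merge $(\xi_i)$ and $(\xi'_j)$ into a nondecreasing sequence $(z_m)$,
putting $\xi_i$ first in case of a tie. Then $z_{m+8}=\lambda z_m$. Put
$h_m=h_{ij}$, where $\xi_i$ and $\xi'_j$ are the last terms of each kind up
to position $m$. Each step $m\to m+1$ raises exactly one of $i,j$ by $1$,
and $h_{m+8}=h_m$. By \eqref{eq:h}, $|h_m|\le4\sqrt\nu\,z_m/z_{m+1}$. Choose
powers of two with $P_m\le|h_m|<2P_m$. Then
\begin{equation}\label{eq:P}
P_m\ll\sqrt\nu,\qquad P_1\cdots P_8\ll_\eta\nu^4/T .
\end{equation}
Fix $\nu_1$, $\nu_2$, the sign of $\det\psi$, the periodic pattern of steps,
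and the $P_m$. There are $\lesssim\sqrt T$ ways to do this.

Any six consecutive $h_m$ now leave $\lesssim1$ possibilities for $\bb$.
Indeed, three of the five steps between them raise the same index. If it is
$i$, we know three consecutive ratios $x_{i+1}/x_i$. They determine $x$ up
to a unit, and hence every $b_i$ modulo $\nu_1$. As $b_i\ll\nu$, this leaves
$O(\nu_2^4)$ possibilities. If the index is $j$, the same argument applies
to $\bb'$. The lattice $\psi M\subset M'$ is known at the primes dividing
$\nu_1$, so there are then at most $\sigma(\nu_2)$ choices for it. Each
choice determines $\bb$ up to rotation.

\emph{Step 5: counting the entries.}
If the two steps next to position $m$ raise the same index, then
$h_{m-1}+h_{m+1}$ is a nonzero multiple of $h_m$, by the recurrence.
Otherwise the three entries lie in one adjacent minor, and
$h_{m-1}h_{m+1}\pm\nu$ is a nonzero multiple of $h_m$ for one choice of
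sign. This has two consequences. First, the two neighbours of $h_m$ leave
$\lesssim1$ choices for it. Second, $h_m$ and one neighbour confine the
other neighbour to $O(\nu_2)$ classes modulo $h_m$. Here we use that the gcd
of two adjacent entries divides $\nu$ and is prime to $\nu_1$.

Choosing $h_1,h_3,h_5$, then $h_2,h_4$, and then $h_6$, we find
$\lesssim P_1P_3(P_5+P_6)$ possibilities for $\bb$. The same bound holds
after any shift or reversal of the positions. Number them so that $P_5$ is
smallest and $P_6\le P_4$. The runs $(1,\dots,6)$, $(10,\dots,5)$ and
$(5,\dots,10)$ give the three bounds
\[
P_1P_3P_6,\qquad P_2P_8P_4,\qquad P_5P_7\sqrt\nu .
\]
By \eqref{eq:P}, their geometric mean is
$\ll_\eta\nu^{3/2}T^{-1/3}\lesssim T^{5/12}$. Multiplying by the
$\lesssim\sqrt T$ choices in Step 4 finishes the proof.
\end{proof}

\subsection{The divisor sum}
Let $E_q(\bb)$ be $1$ if $q\mid f$ and $\gcd(q,abcd)=1$, and $0$ otherwise.
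Put $F=bcd(b+d)K$. Write $\langle\,\cdot\,\rangle$ for the mean over $a$
modulo $q$, with $b,c,d$ fixed. The two expressions for $f$ show that
$\langle E_q\rangle$ is $1/q$ if $\gcd(q,F)=1$, and $0$ otherwise.

We shall use Young's large sieve for rationals \cite[Theorem 1.3]{Y}. For
complex numbers $\alpha_{u,v}$ supported on coprime positive integers with
$uv\le X$, it states that
\begin{equation}\label{eq:young}
\sum_{r\le Y}\ \sideset{}{^*}\sum_{\chi\bmod r}
\Bigl|\sum_{u,v}\alpha_{u,v}\chi(u)\overline\chi(v)\Bigr|^2
\ll(Y^2+X)^{1+\eps}\sum_{u,v}|\alpha_{u,v}|^2,
\end{equation}
where the star restricts the sum to primitive characters.

\begin{proposition}\label{prop:level}
Take a generic cell whose largest side is $X_a$. Let $\mathcal P$ be its
intersection with a class modulo $m\le Z^{21}$ on which every prime factor
of $m$ divides $F$. Then
\[
\sum_{\bb\in\mathcal P}\sum_{q\le Q}\bigl(E_q-\langle E_q\rangle\bigr)
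\lesssim T^{1-\eta/8}.
\]
\end{proposition}

\begin{proof}
Only $q$ prime to $m$ contribute, and we restrict to these.

\emph{Case 1: $X_a>T^{1/3+\eta}$.}
We follow the classical treatment of the divisor function in progressions
\cite{Ho1}. By Proposition \ref{prop:box}(a), the points with
$\max(u_1,u_2)>T^{\eta/8}$ contribute $\lesssim T^{1-\eta/8}$. Fix any other
$b,c,d$, so that $G\le T^{\eta/2}$. As $a$ varies, $f$ runs through the
members of a class $\lambda$ modulo $k=mK\asymp_\eta mT/X_a$ in an interval
$[f_-,f_+]$. Here $\gcd(\lambda,k)\le mG$. We must count the $(q,r)$ with
$q\le Q$, $\gcd(q,F)=1$, $qr\equiv\lambda\pmod k$ and $qr\in[f_-,f_+]$.

For an interval $I\subset[1,Q]$, completion and Weil's bound for Kloosterman
sums give
\[
\sum_{q\in I,\ \gcd(q,F)=1}\exp(2\pi ih\lambda\overline q/k)
\lesssim\gcd(h\lambda,k)\,(k^{1/2}+Q/k),
\]
where $\overline q$ is the inverse of $q$ modulo $k$. The primes of $F$ that
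do not divide $k$ are handled by M\"obius inversion. Detect the congruence
on $r$ by additive characters. The number of solutions with $q\in I$ and $r$
in an interval $J$, without the condition on the size of $qr$, is then
\[
\frac{|J|}k\,\#\{q\in I:\gcd(q,F)=1\}
\]
with an error $\lesssim G(k^{1/2}+Q/k)\lesssim X_aT^{-\eta}$.

Split $[1,Q]$ into $\lesssim T^{\eta/2}$ intervals whose endpoints have
ratio at most $1+T^{-\eta/2}$. On each of them, $[f_-/q,f_+/q]$ lies between
two fixed intervals of length $(f_+-f_-+O(T^{1-\eta/2}))/q$. Our count is
therefore $k^{-1}(f_+-f_-)\sum_q\langle E_q\rangle$ with an error
$\lesssim X_aT^{-\eta/2}$. The number of values of $a$ is
$k^{-1}(f_+-f_-)+O(1)$, so summing over $b,c,d$ proves this case.

\emph{Case 2: $X_a<T^{1/3-\eta}$.}
We may assume $X_b\ge X_d$. Put $Y_0=X_aT^{-\eta/4}$. By orthogonality,
\[
E_q=\frac1{\varphi(q)}\sum_{\chi\bmod q}
\chi(a+c)\overline\chi(ac)\,\chi(b+d)\overline\chi(bd)=E_q^\flat+E_q^\sharp,
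\]
where $E_q^\flat$ contains the characters of conductor $r\le Y_0$. We
estimate the sums of $E_q^\flat-\langle E_q^\flat\rangle$,
$\langle E_q^\sharp\rangle$ and $E_q^\sharp$ in turn. All three vanish
unless $q$ is prime to $bcd(b+d)$. In that case the characters of conductor
$r$ contribute
\[
\frac1{\varphi(q)}\sum_{s\mid\gcd(r,f)}\mu(r/s)\varphi(s)
\]
if $\gcd(q,a(a+c))=1$, and $0$ otherwise.

Expand this last condition by M\"obius inversion. As a function of $a$,
$E_q^\flat$ becomes a combination of indicators of classes modulo divisors
of $q$, with coefficients of total size $\lesssim Y_0/q$. Each class
contains its expected share of the values of $a$, up to $O(1)$. So the sum
of $E_q^\flat-\langle E_q^\flat\rangle$ is
$\lesssim Y_0V/X_a\le T^{1-\eta/4}$.

Next, for $\chi$ of conductor $r$, the substitution $x=1+c\overline a$ gives
\[
\sum_{a\bmod q}\chi(a+c)\overline\chi(a)=\sum_{\gcd(x-1,q)=1}\chi(x)
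=\sum_{\ell:\ r\mid\ell\mid q}\mu(\ell)\frac{\varphi(q)}{\varphi(\ell)} .
\]
This depends only on $q$ and $r$, and is $\lesssim q/r$. The sum of the
remaining factor $\chi(b+d)\overline\chi(bcd)$ over characters of conductor
$r$ is at most $\gcd(r,K)$ in absolute value. Hence
\[
\sum_{q\le Q}|\langle E_q^\sharp\rangle|
\lesssim\sum_{r>Y_0}\frac{\gcd(r,K)}{r^2}\lesssim\frac1{Y_0},
\]
which is acceptable since $Y_0>T^{1/5}$.

Finally write $q=rj$. The sum of $E_q^\sharp$ is at most
\[
\sum_{j\le Q}\frac1{\varphi(j)}\sum_{Y_0<r\le Q}\frac1{\varphi(r)}
\sideset{}{^*}\sum_{\chi\bmod r}|S_j(\chi)S'_j(\chi)|
\]
in absolute value. Here $S_j(\chi)=\sum\chi(a+c)\overline\chi(ac)$ runs over
the $(a,c)$ allowed by $\mathcal P$ with $\gcd(j,ac(a+c))=1$, and $S'_j$ is
the analogous sum over $(b,d)$. Write $a=ga_0$ and $c=gc_0$ with
$g=\gcd(a,c)$. The summand is
$\overline\chi(g)\chi(a_0+c_0)\overline\chi(a_0c_0)$. The integers $a_0+c_0$
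and $a_0c_0$ are coprime, determine $\{a_0,c_0\}$, and have product
$O(X_a^2X_c)$. For each $g$ there are $O(X_aX_c/g^2)$ terms. So
\eqref{eq:young} and Minkowski's inequality give
\[
\sum_{r\le Y}\ \sideset{}{^*}\sum_{\chi\bmod r}|S_j(\chi)|^2
\lesssim(Y^2+X_a^2X_c)X_aX_c,
\]
and similarly for $S'_j$. By Cauchy's inequality, a range $Y/2<r\le Y$ with
$Y_0\le Y\le Q$ contributes
\begin{align*}
&\lesssim Y^{-1}(Y+X_aX_c^{1/2})(Y+X_bX_d^{1/2})V^{1/2}\\
&\ll(Q+X_a^{3/2})V^{1/2}+(X_aX_b)^{1/2}V/Y_0\ll T^{1-\eta/4}.
\end{align*}
The last step uses $X_b<X_aT^{-\eta}$.
\end{proof}

\begin{proposition}\label{prop:mean}
We have $\sum_{\bb\in\Omega}R(\bb)=(\Sg/6+O(\sqrt\eta))\,T\log^4T$.
\end{proposition}

\begin{proof}
Let $\rho_m^*(\bb)$ be $\rho_m(\bb)$ if every prime factor of $m$ divides
$abcd$, and $0$ otherwise. If $\rho^*_m(\bb)\neq0$, these primes also divide
$f$, and hence $F$. Let $f_0$ be the largest divisor of $f$ prime to $abcd$.
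Proposition \ref{prop:local}(b) gives $R=\tau(f_0)\sum_m\rho_m^*$.

For good $\bb$, only $m\le f/f_0\le Z^{21}$ occur, and $f_0>Q^2$. So
\[
\tau(f_0)=2\sum_{q\le Q}E_q+\#\{q\mid f_0:Q<q<f_0/Q\}.
\]
In the last term the products $mq$ are distinct divisors of $f$ in
$(Q,f/Q)$. So that term contributes at most $\sigma(\kappa)\Delta_H(f)$ to
$R$, with $H=3\eta\log T$. By Proposition \ref{prop:box}(c), its sum over
$\Omega$ is $O(\sqrt\eta\,T\log^4T)$.

Now take a generic cell $\mathcal C$, rotated so that $X_a$ is largest. By
Propositions \ref{prop:good} and \ref{prop:level}, the other term
contributes, up to a negligible error,
\[
2\sum_{m\le Z^{21}}\sum_{\bb\in\mathcal C}\rho_m^*
\sum_{\substack{q\le Q\\ \gcd(q,F)=1}}\frac1q
=2\sum_{m\le Z^{21}}\sum_{\bb\in\mathcal C}\rho_m^*
\sum_{\ell\mid F}\frac{\mu(\ell)}\ell\bigl(\log Q+O(\log2\ell)\bigr).
\]
The terms with $\ell>T^{\eta/2}$ are negligible. For the others,
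$\rho_m^*1_{\ell\mid F}$ is nonnegative and has period $m\ell=o(T^\eta)$.
Its sum over $\mathcal C$ is therefore uniformly
$(1+o(1))|\mathcal C|\gamma(m,\ell)$, where $\gamma(m,\ell)$ is its mean over
a period.

The function $\gamma$ factors over primes. Put $\pi_p=\gamma(1,p)=O(1/p)$.
For $j\ge1$ we have $\rho^*_{p^j}=\rho_{p^j}-E_{p^j}$, so Proposition
\ref{prop:local}(c) gives
\[
\gamma(p^j,1)=\gamma(p^j,p)
=p^{-j}\bigl((1-1/p)(1+1/p)^2-(1-\pi_p)\bigr)\ll p^{-j-1}.
\]
Thus $\sum_{m,\ell}\mu(\ell)^2\ell^{-1/2}\gamma(m,\ell)$ converges. The
Euler factor of $\sum_{m,\ell}\mu(\ell)\ell^{-1}\gamma(m,\ell)$ is
\[
1-\frac{\pi_p}p+\Bigl(1-\frac1p\Bigr)\sum_{j\ge1}\gamma(p^j,1)
=\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac1p\Bigl(1+\frac1p\Bigr)^2\Bigr),
\]
which equals $1+p^{-2}-p^{-3}-p^{-4}$. So the cell contributes
$(2\Sg+o(1))|\mathcal C|\log Q$. Sum over the cells and use
\eqref{eq:Omega}.
\end{proof}

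\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_\Omega$ count the cusps having a reduced presentation of type $(4,1)$
with $\bb\in\Omega$. By Propositions \ref{prop:good} and \ref{prop:unique},
after a negligible number of these presentations are removed, the rest map
eight-to-one to cusps. Proposition \ref{prop:mean} therefore gives
\[
N_\Omega=\bigl(\Sg/48+O(\sqrt\eta)\bigr)T\log^4T .
\]
Propositions \ref{prop:crit}, \ref{prop:types} and \ref{prop:minor},
together with \eqref{eq:Omega}, give
\[
N\bigl(T/(1+\eta)\bigr)-O(\eta T\log^4T)\le N_\Omega
\le N\bigl((1+\eta)^4T\bigr).
\]
Let $T\to\infty$ and then $\eta\to0$ to obtain the asymptotic formula. The
cusps counted by $N_\Omega$ have cyclic CI covers by Proposition
\ref{prop:crit}, so the formula holds for cyclic covers as well.
\end{proof}

\end{document}
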